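\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[The one-phase problem on cones]{Short proofs for the one-phase problem\\ on three-dimensional cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen proved that a three-dimensional right circular cone of slope $c$ carries a stable homogeneous solution of the one-phase problem exactly when $c$ is at most a positive critical value. He also proved that this solution is unique up to rotation and minimizes the energy for small $c$. We give short proofs of these results. Uniqueness follows from a gradient comparison and an inscribed osculating circle. Minimality follows from the divergence theorem applied to two explicit vector fields, without barriers or regularity theory.
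\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the one-phase problem
\begin{equation}\label{e:onephase}
 u\geq 0,\qquad \Delta_c u=0 \ \text{ in } \{u>0\},\qquad |\nabla_c u|=1 \ \text{ on } \partial\{u>0\}\setminus\{0\}
\end{equation}
on the cone $\C=\{(x,c|x|):x\in\R^3\}\subset\R^4$, where $c\geq0$. The associated energy is that of Alt and Caffarelli \cite{ac81},
\begin{equation}\label{e:J}
 J(v,\Omega)=\int_\Omega |\nabla_c v|^2+\chi_{\{v>0\}}.
\end{equation}
The basic question is whether the vertex can be a free boundary point of a minimizer.

\subsection{Earlier work on cones}
Morgan \cite{m02} determined when a plane through the vertex of a circular cone minimizes area. For \eqref{e:J} on two-dimensional circular cones with $c>0$, Allen and Chang Lara \cite{acl15} showed that the free boundary always misses the vertex. Allen \cite{a17} discovered that in dimension three the answer depends on $c$.

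To classify stable homogeneous solutions, Allen shows that the zero set is convex and applies the method of moving planes. He then treats the stability of the resulting symmetric solution $\Phi_c$ through a Steklov problem and a continuation argument in $c$. To prove minimality he slides families of subsolutions and supersolutions against a minimizer, whose free boundary must be known to be regular. The supersolutions are glued from two pieces, and the edge where these meet requires blow-up arguments and a boundary Harnack principle. Allen, Barker, Gardiner, and Zhao \cite{abgz} used barriers and computer assistance to obtain minimality for $c\leq0.43$.

\subsection{Main Results}
We reprove both main theorems of \cite{a17}, together with the corollary of the first. The definitions are recalled in Section \ref{s:prelim}.

\begin{theorem}\label{t:main1}
There is a constant $c_0\in(0,\infty)$ such that \eqref{e:onephase} has a stable $1$-homogeneous solution if and only if $c\leq c_0$. Every such solution is a rotation of $\Phi_c$.
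\end{theorem}

\begin{corollary}\label{c:avoid}
For $c>c_0$, no minimizer of \eqref{e:J} has the vertex on its free boundary.
\end{corollary}

\begin{theorem}\label{t:main2}
There is a constant $c_1\in(0,c_0]$ such that, for $c\leq c_1$, the function $\Phi_c$ minimizes \eqref{e:J} on every bounded domain. Its free boundary contains the vertex.
\end{theorem}

As in \cite{a17}, we do not compute $c_1$, and we make no claim on the numerical range of \cite{abgz}.

Our symmetry argument shows that the positivity set, viewed on $S^2$, contains a cap with the same first eigenvalue, and so equals that cap. The gradient comparison behind this follows the method of Kr\"oger \cite{k92}. Espinar and Mar\'in \cite{em23,em24} have used comparisons with model solutions in overdetermined problems on $S^2$, and Espinar and Mazet \cite{em19} prove symmetry for topological discs by an index argument. We use none of these results. Beyond textbook material, the two theorems depend only on an elementary fact about plane curves, Lemma \ref{l:moon}.

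Our minimality argument is a calibration. See \cite{abd03} for the general method, and \cite{v26} for an application to perimeter in circular cones. On $\{\Phi_c>0\}$ we use the classical ground state substitution, which also settles stability. A quadratic field of the same kind is used for another Bernoulli problem in \cite{hardy}. On $\{\Phi_c=0\}$ the explicit field of Lemma \ref{l:zero} replaces the whole construction of supersolutions.

Three ingredients are kept from the earlier proofs. The Gauss--Bonnet step comes from \cite{cjk04,a17}. The criterion in Lemma \ref{l:criterion} is Allen's, although we prove it differently. The function $E$ in \eqref{e:E} is the one that governs the subsolutions of \cite{abgz}, and a variant of it appears in \cite{a17}.

\subsection{Outline and Notation}
Section \ref{s:prelim} contains the definitions. Section \ref{s:symmetric} introduces $\Phi_c$ and proves uniqueness. Theorem \ref{t:main1} and Corollary \ref{c:avoid} are proved in Section \ref{s:stable}, and Theorem \ref{t:main2} in Section \ref{s:min}. Our notation is as follows.
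\begin{itemize}
\item $a:=1/(1+c^2)\in(0,1]$.
\item $r=|x|$, and $\phi\in[0,\pi]$ is the angle between $x\in\R^3$ and $e_3$.
\item $\nabla_c$ and $\Delta_c$ are the gradient and Laplacian of $\C$.
\item $\nabla$ and $\Delta$ are the gradient and Laplacian of the unit sphere $S^2$.
\item A cap is an open geodesic disc in $S^2$, of any radius in $(0,\pi)$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}
We identify $\C$ with $\R^3$ by projection. The metric is then $a^{-1}dr^2+r^2g_{S^2}$, so
\[
 |\nabla_c v|^2=av_r^2+\frac{|\nabla v|^2}{r^2},\qquad
 \Delta_c v=a\Big(v_{rr}+\frac2r v_r\Big)+\frac{\Delta v}{r^2}.
\]
Lengths and inner products of vector fields refer to this metric. Its volume form is a constant multiple of $dx$, and we drop the constant from $J$. In particular, the divergence is the Euclidean one. The Euclidean unit normal of a conical surface has no radial component. It is therefore also the unit normal in $\C$, and the normal component of a vector is the same in both metrics. We write $d\sigma$ for Euclidean surface measure.

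A \emph{$1$-homogeneous solution} is a continuous solution $u=rq(x/r)\not\equiv0$ of \eqref{e:onephase} for which $\Gamma:=\{u>0\}$ has smooth boundary away from the origin. As usual, $\Gamma$ is understood to lie locally on one side of its boundary, which excludes $|x_3|$ when $c=0$. With $U:=\Gamma\cap S^2$ we have $q\in C^\infty(\overline U)$ and
\begin{equation}\label{e:link}
 \Delta q=-2aq \ \text{ and } \ q>0 \ \text{ in } U,\qquad q=0 \ \text{ and } \ q_\nu=-1 \ \text{ on }\partial U,
\end{equation}
where $\nu$ is the outward normal. Integrating the equation shows that $U\neq S^2$. Let $\kappa$ be the geodesic curvature of $\partial U$, with the sign for which a cap of radius $R$ has $\kappa=-\cot R$. If $p$ is constant on $\partial U$, then
\begin{equation}\label{e:bdry}
 \Delta p=p_{\nu\nu}-\kappa p_\nu\quad\text{on }\partial U.
\end{equation}
The mean curvature of $\partial\Gamma$ is $H=\kappa/r$. As in \cite{cjk04,a17}, we call $u$ \emph{stable} if
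\begin{equation}\label{e:stable}
 \int_{\partial\Gamma}HF^2\,d\sigma\leq\int_\Gamma|\nabla_cF|^2\qquad\text{for all }F\in C_0^\infty(\R^3\setminus\{0\}).
\end{equation}

\begin{lemma}\label{l:sphere}
If $u$ is stable, then every $\psi\in C^\infty(\overline U)$ satisfies
\begin{equation}\label{e:sphere}
 \int_{\partial U}\kappa\psi^2\leq\int_U|\nabla\psi|^2+\frac a4\psi^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\zeta\in C_0^\infty(\R)$ with $\int\zeta^2=1$, and insert $F=r^{-1/2}\zeta(\e\log r)\psi$ in \eqref{e:stable}. After multiplication by $\e$ the inequality reads
\[
 \int_{\partial U}\kappa\psi^2\leq\int_U|\nabla\psi|^2+a\int_\R(\e\zeta'-\zeta/2)^2\int_U\psi^2.
\]
Now let $\e\to0$.
\end{proof}

Next, let $K:=\R^3\setminus\overline\Gamma$, and let $v\geq0$ be such that $w:=v-u\in H_0^1(B_R)$, with $w$ extended by zero. Integration by parts gives $\int_\Gamma\langle\nabla_cu,\nabla_cw\rangle=-\int_{\partial\Gamma}w\,d\sigma$. Since $v=w$ in $K$,
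\begin{equation}\label{e:difference}
 J(v,B_R)-J(u,B_R)=\int_\Gamma|\nabla_cw|^2-|\Gamma\cap\{v=0\}|+J(w,K)-2\int_{\partial\Gamma}w\,d\sigma.
\end{equation}
The vertex contributes nothing here or in any later integration by parts. Indeed, each vector field $Z$ that we use satisfies $|Z|\leq C(|w|+w^2/r)$, so $|Z|/r$ is integrable by Hardy's inequality. The error from cutting $Z$ off near the origin is then at most $C\int_{B_\e}|Z|/r$, which tends to zero.

Finally, we need the lemma underlying the Pestov--Ionin theorem: \emph{every smooth simple closed plane curve has an osculating circle that lies in the closed region it encloses}. A short proof by repeated bisection of arcs is given in \cite[Key lemma]{pz22}. We use it in the following form.

\begin{lemma}\label{l:moon}
Let $D\subset S^2$ be a domain bounded by one smooth simple closed curve. Then $D$ contains a cap whose radius $R$ satisfies $-\cot R=\kappa(x)$ for some $x\in\partial D$.
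\end{lemma}

\begin{proof}
Project stereographically from a point outside $\overline D$ and apply the planar statement. The projection preserves circles and orders of contact.
\end{proof}

\section{The Symmetric Solution}\label{s:symmetric}
The first Dirichlet eigenvalue of the cap $\{\phi<R\}$ is continuous and strictly decreasing in $R$. It equals $2$ at $R=\pi/2$ and tends to $0$ as $R\to\pi$. Hence it equals $2a$ for exactly one radius $\phi_0=\phi_0(c)$, and $\phi_0$ increases continuously from $\pi/2$ to $\pi$ as $c$ runs from $0$ to $\infty$. Let $f(\phi)$ be the positive eigenfunction, normalized so that
\begin{equation}\label{e:f}
 (f'\sin\phi)'=-2af\sin\phi,\qquad f(\phi_0)=0,\qquad f'(\phi_0)=-1.
\end{equation}
Integrating from $0$ shows that $f'<0$ on $(0,\phi_0]$. Define $\Phi_c:=rf(\phi)$ for $\phi\leq\phi_0$, and $\Phi_c:=0$ otherwise. This is a $1$-homogeneous solution, and its boundary curvature is
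\[
 \kappa_0:=-\cot\phi_0\geq0.
\]

We first compare an arbitrary solution with $f$.

\begin{lemma}\label{l:compare}
Let $q$ solve \eqref{e:link}, and let $D$ be a component of $U$. Then $D$ contains a cap of radius $\phi_0$, or else $\kappa\geq\kappa_0$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $x_0$ be a maximum point of $q$ in $D$, and put $T=f(0)/q(x_0)$. For $0<t<T$ define the smooth function $\rho_t:\overline D\to(0,\phi_0]$ by
\[
 f(\rho_t)=tq.
\]
It equals $\phi_0$ on $\partial D$. The quantity $M(t):=\max_{\overline D}|\nabla\rho_t|$ is continuous in $t$ and tends to $0$ as $t\to0$. If $M(t)<1$ for all $t<T$, then
\[
 \dist(x_0,\partial D)\geq\phi_0-\rho_t(x_0)\to\phi_0\qquad\text{as }t\to T,
\]
which gives the first alternative.

Otherwise fix $t$ with $M(t)=1$, and write $\rho=\rho_t$. The function $P:=1-|\nabla\rho|^2$ is nonnegative and vanishes somewhere in $\overline D$. By \eqref{e:link} and \eqref{e:f} we have $f'\Delta\rho+f''|\nabla\rho|^2=-2af=f''+f'\cot\rho$, that is,
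\begin{equation}\label{e:rho}
 \Delta\rho=\cot\rho+\frac{f''(\rho)}{f'(\rho)}P.
\end{equation}
Near an interior zero of $P$, write $A\simeq B$ if $A-B$ is a linear combination of $P$ and its first derivatives with smooth coefficients. In an orthonormal frame whose first vector is $\nabla\rho/|\nabla\rho|$, the Hessian of $\rho$ satisfies
\[
 \rho_{1j}=-\frac{P_j}{2|\nabla\rho|}\simeq0\quad(j=1,2),\qquad \rho_{22}=\Delta\rho-\rho_{11}\simeq\cot\rho.
\]
Bochner's formula and \eqref{e:rho} now give
\[
 -\tfrac12\Delta P=|\nabla^2\rho|^2+\langle\nabla\rho,\nabla\Delta\rho\rangle+|\nabla\rho|^2
 \simeq\cot^2\rho-\frac1{\sin^2\rho}+1=0.
\]
Thus $P$ solves a homogeneous linear elliptic equation near each interior zero. Since $P\geq0$, the strong maximum principle applies whatever the sign of the zeroth order coefficient, and it shows that the zero set of $P$ is open in $D$. So either $P>0$ in $D$ or $P\equiv0$. In both cases $P$ vanishes at a point of $\partial D$.

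But $|\nabla\rho|=t$ is constant on $\partial D$, so $P=0$ on all of $\partial D$. There we have $\nabla\rho=\nu$ and $2\rho_{\nu\nu}=-P_\nu\geq0$. By \eqref{e:bdry} and \eqref{e:rho}, it follows that $\kappa=\rho_{\nu\nu}-\cot\phi_0\geq\kappa_0$.
\end{proof}

\begin{lemma}\label{l:unique}
Every stable $1$-homogeneous solution is a rotation of $\Phi_c$.
\end{lemma}

\begin{proof}
Let $D$ be a component of $U$, with $N\geq1$ boundary curves. The Gauss--Bonnet formula and \eqref{e:sphere} with $\psi=\chi_{\overline D}$ give
\[
 2\pi(2-N)=|D|-\int_{\partial D}\kappa\geq\Big(1-\frac a4\Big)|D|>0,
\]
so $N=1$. If $\kappa\geq\kappa_0$ on $\partial D$, then the cap in Lemma \ref{l:moon} has radius at least $\phi_0$. Hence, under either alternative of Lemma \ref{l:compare}, we may rotate so that $D$ contains $V:=\{\phi<\phi_0\}$. By Green's identity,
\[
 0=\int_V(f\Delta q-q\Delta f)=\int_{\partial V}q.
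\]
Thus $\partial V$ does not meet $D$, and $D=V$ by connectedness. The first eigenvalue is simple and $q_\nu=-1$, so $q=f$ in $D$. Finally, distinct components of $U$ have disjoint closures, whereas any two closed caps of radius $\phi_0\geq\pi/2$ meet. Therefore $U=D$.
\end{proof}

\section{Stable Solutions}\label{s:stable}
We now take $u=\Phi_c$, so that $\Gamma=\{\phi<\phi_0\}$. In the variable $z=(1-\cos\phi)/2$, the equation $(L'\sin\phi)'=-\lambda L\sin\phi$ becomes $(z(1-z)L_z)_z=-\lambda L$. Its regular solution on $0\leq\phi<\pi$ is the Legendre function
\begin{equation}\label{e:series}
 L_\lambda=\sum_{k\geq0}b_kz^k,\qquad b_0=1,\qquad b_{k+1}=\frac{k(k+1)-\lambda}{(k+1)^2}\,b_k.
\end{equation}
Thus $f=L_{2a}/|L_{2a}'(\phi_0)|$, and this formula extends $f$ to $[0,\pi)$. Put
\[
 g:=L_{-a/4},\qquad h:=g'/g,\qquad h_0:=h(\phi_0),\qquad Y:=\nabla_c\log\big(r^{-1/2}g(\phi)\big).
\]
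All coefficients of $g$ are positive, so $g\geq1$ and $h>0$ on $(0,\pi)$. The functions $f$, $h$, and their $\phi$-derivatives are jointly continuous in $(c,\phi)$.

Since $\Delta_c(r^{-1/2}g)=0$ in $\Gamma$, we have $\dv Y=-|Y|^2$, and hence
\[
 \dv(w^2Y)=|\nabla_cw|^2-|\nabla_cw-wY|^2.
\]
Also $\langle Y,\nu\rangle=h_0/r$ on $\partial\Gamma$. So for every compactly supported $w\in H^1(\R^3)$,
\begin{equation}\label{e:ground}
 \int_\Gamma|\nabla_cw|^2=\int_\Gamma|\nabla_cw-wY|^2+h_0\int_{\partial\Gamma}\frac{w^2}r\,d\sigma.
\end{equation}

\begin{lemma}\label{l:criterion}
The solution $\Phi_c$ is stable if and only if $h_0\geq\kappa_0$.
\end{lemma}

\begin{proof}
If $h_0\geq\kappa_0$, then \eqref{e:ground} implies \eqref{e:stable}. Conversely, take $\psi=g$ in \eqref{e:sphere}. Since $\Delta g=ag/4$, the right side equals $h_0\int_{\partial U}g^2$, while the left side is $\kappa_0\int_{\partial U}g^2$.
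\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
Set $y(c,\phi):=h\sin\phi+\cos\phi$ and
\[
 S(c):=y(c,\phi_0(c))=(h_0-\kappa_0)\sin\phi_0.
\]
By Lemmas \ref{l:unique} and \ref{l:criterion}, it suffices to show that $\{S\geq0\}=[0,c_0]$ with $0<c_0<\infty$. The equation for $g$ gives
\begin{equation}\label{e:y}
 \partial_\phi y=\Big(\frac a4-h^2-1\Big)\sin\phi\leq-\frac34\sin\phi,\qquad y(c,0)=1.
\end{equation}
The function $y$ also decreases in $c$. Indeed, if $\tilde g$ corresponds to $\tilde a<a$, then
\[
 \big(g\tilde g\,(h-\tilde h)\sin\phi\big)'=\tfrac14(a-\tilde a)\,g\tilde g\sin\phi>0,
\]
so $h>\tilde h$ on $(0,\pi)$. Because $\phi_0$ increases with $c$, the continuous function $S$ is strictly decreasing. Finally, $S(0)=h(\pi/2)>0$, while \eqref{e:y} gives $S(c)\leq\frac14+\frac34\cos\phi_0$, and this bound tends to $-\frac12$ as $c\to\infty$.
\end{proof}

The corollary follows by the usual blow-up argument. This is the only place where we use regularity theory for minimizers.

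\begin{proof}[Proof of Corollary \ref{c:avoid}]
Suppose that the vertex is a free boundary point of a minimizer. For bounded measurable uniformly elliptic coefficients, minimizers satisfy interior H\"older estimates, and their supremum on a small ball centered at a free boundary point is comparable to its radius \cite{pt16}. A sequence of rescalings therefore converges to a nonzero global minimizer $u$. This limit is $1$-homogeneous by Weiss's monotonicity formula \cite{w99}, which holds on cones \cite[Appendix A]{czz}. Away from the vertex the metric is smooth, and all blow-ups of $u$ at free boundary points are half-space solutions \cite{cjk04}. Near such points the free boundary is $C^{1,\alpha}$ \cite{dfs16}, and hence smooth \cite{kn77}. So $u=rq$ is a $1$-homogeneous solution. By Theorem \ref{t:main1}, it remains to check that $u$ is stable.

Let $\Gamma=\{u>0\}$. Given $F$ as in \eqref{e:stable}, take $v=(u-\e|F|)_+$ and $A_\e=\{0<u\leq\e|F|\}$. Minimality and \eqref{e:difference} give
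\[
 \int_{A_\e}\big(1-|\nabla_cu|^2\big)\leq\e^2\int_\Gamma|\nabla_cF|^2.
\]
By \eqref{e:bdry} we have $q_{\nu\nu}=-\kappa$. Hence at the point $x-s\nu(x)$, with $x$ in a compact part of $\partial\Gamma\setminus\{0\}$,
\[
 u=s+O(s^2),\qquad 1-|\nabla_cu|^2=2H(x)s+O(s^2).
\]
The layer $A_\e$ thus has thickness $\e|F(x)|+O(\e^2)$, and the integral over it equals $\e^2\int_{\partial\Gamma}HF^2\,d\sigma+O(\e^3)$. Dividing by $\e^2$ and letting $\e\to0$ proves \eqref{e:stable}.
\end{proof}

\section{A minimizer for small $c$}\label{s:min}
We estimate the right side of \eqref{e:difference} for $u=\Phi_c$, beginning with the zero set $K=\{\phi>\phi_0\}$.

\begin{lemma}\label{l:zero}
Let $c\geq0$, and let $w\in H^1(\R^3)$ have compact support and be nonnegative in $K$. Then
\[
 J(w,K)\geq2\int_{\partial\Gamma}w\,d\sigma-2\kappa_0\int_{\partial\Gamma}\frac{w^2}r\,d\sigma.
\]
\end{lemma}

\begin{proof}
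Put $\tau=-\cos\phi_0\geq0$ and $t=-\cos\phi$, so that $\tau<t\leq1$ in $K$. With $e_\phi=r^{-1}\partial_\phi$, define
\[
 X:=\frac{e_3+\tau x/r}{\sin\phi_0}=-\frac{(t-\tau)\,\partial_r+\sin\phi\;e_\phi}{\sin\phi_0},\qquad
 m:=\dv X=\frac{2\kappa_0}r.
\]
On $\partial K$ the field $X$ equals $-e_\phi$, the outward unit normal of $K$. In $K$ its radial component is negative, so the derivative $Xm$ is nonnegative.

We claim that $|X|\leq1$ in $K$. Since
\[
 (1-|X|^2)\sin^2\phi_0=t^2-\tau^2-\frac{(t-\tau)^2}a=\frac{t-\tau}a\big[(1+a)\tau-(1-a)t\big],
\]
it suffices to show that $\tau\geq(1-a)/(1+a)$. For $\lambda=2a$ the recursion \eqref{e:series} gives $b_1=-2a$ and $-a(1-a)=b_2\leq b_3\leq\dots\leq0$. Therefore
\[
 L_{2a}\geq1-2az-\frac{a(1-a)z^2}{1-z}=\frac{(1-az)\big(1-(1+a)z\big)}{1-z}.
\]
As $L_{2a}$ vanishes at $z=(1+\tau)/2$, we obtain $(1+\tau)/2\geq1/(1+a)$. This proves the claim.

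Consequently, in $K$,
\[
\begin{aligned}
 \dv\big((2w-mw^2)X\big)&=2(1-mw)\,Xw+m(2w-mw^2)-w^2\,Xm\\
 &\leq|\nabla_cw|^2+(1-mw)^2+2mw-m^2w^2\\
 &=|\nabla_cw|^2+1.
\end{aligned}
\]
The left side vanishes almost everywhere on $\{w=0\}$, so the final $1$ may be replaced by $\chi_{\{w>0\}}$. Integration over $K$ gives the lemma.
\end{proof}

In $\Gamma$ we will use \eqref{e:ground}. Where a competitor vanishes we have $w=-\Phi_c$, and the integrand $|\nabla_cw-wY|^2$ equals almost everywhere
\begin{equation}\label{e:E}
 E(\phi):=|\nabla_c(rf)-rfY|^2=\tfrac94af^2+(f'-hf)^2.
\end{equation}

\begin{lemma}\label{l:small}
There is $c_1>0$ such that, for $c\leq c_1$, we have $h_0\geq2\kappa_0$ and $E\geq1$ on $[0,\phi_0]$.
\end{lemma}

\begin{proof}
For $c=0$ we have $\phi_0=\pi/2$, $\kappa_0=0<h_0$, and
\[
 E=\tfrac94\cos^2\phi+(\sin\phi+h\cos\phi)^2.
\]
Hence $E>1$ on $[0,\pi/2)$ and $E'(\pi/2)=-2h_0<0$. So for some $\delta>0$ the inequalities
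\[
 h_0>2\kappa_0,\quad \phi_0<\tfrac\pi2+\delta,\quad
 E>1\text{ on }[0,\tfrac\pi2-\delta],\quad E'<0\text{ on }[\tfrac\pi2-\delta,\tfrac\pi2+\delta]
\]
hold at $c=0$. By continuity they persist for small $c$. Since $E(\phi_0)=1$ for every $c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $c_1$ be as in Lemma \ref{l:small}. Then $\Phi_{c_1}$ is stable by Lemma \ref{l:criterion}, so $c_1\leq c_0$. Let $c\leq c_1$, and let $v$ be a competitor with $w=v-\Phi_c\in H^1_0(B_R)$. Replacing $v$ by $v_+$ does not increase $J$, so we may assume that $v\geq0$. Insert \eqref{e:ground} and Lemma \ref{l:zero} in \eqref{e:difference}, and discard the integral of $|\nabla_cw-wY|^2$ over $\Gamma\cap\{v>0\}$. The result is
\[
 J(v,B_R)-J(\Phi_c,B_R)\geq\int_{\Gamma\cap\{v=0\}}(E-1)+(h_0-2\kappa_0)\int_{\partial\Gamma}\frac{w^2}r\,d\sigma\geq0.
\]
Since $R$ is arbitrary, $\Phi_c$ is a minimizer on every bounded domain. Its free boundary is the cone $\{\phi=\phi_0\}$, which passes through the vertex.
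\end{proof}

\end{document}
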